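\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[boxed]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\wel}{\mathrm{welfare}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPTU}{\mathrm{OPT}_U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\INPUT}{\item[\textbf{Input:}]}
\newcommand{\OUTPUT}{\item[\textbf{Output:}]}

\begin{document}

\title{Constrained Signaling by Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An auctioneer must describe a good, which is a mixture of $d$ features, to $n$
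bidders using few bits. Dughmi, Immorlica and Roth used no-regret learning to
show that a message of logarithmic length brings welfare close to that of full
disclosure. We give a short, elementary proof of this guarantee using a simpler
scheme: announce $\lceil 4\ln n/\epsilon^2\rceil$ features drawn at random from
the good. The scheme loses at most $\epsilon$ in welfare for every profile of
valuations, requires no knowledge of the bidders' prior, and sends a shorter
message than theirs. We also derive their $e/(e-1)$-approximation for bipartite
signaling directly by pipage rounding, without general submodular maximization.
\end{abstract}

\section{Introduction}

A coffee merchant has a container of beans to sell, and a room full of roasters
who each care about something different. He could study their tastes and write a
description tailored to the room. Instead he pushes a scoop into the container
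and empties it onto the table. The scoop is small, and was chosen with no roaster
in mind. Yet the roaster who likes the scoop best is unlikely to be a bad match
for the container.

Dughmi, Immorlica and Roth~\cite{DIR} introduced a model of such a seller. He
observes a random good, announces a signal subject to constraints, and runs a
second-price auction. In their primary setting the constraint is on length. The
good is a distribution over a very large number $d$ of features, and a bidder's
value is her average affinity for those features. Their main theorem for this
setting \cite[Theorem~3.9]{DIR} assumes that the $n$ bidders are drawn i.i.d.\
from a known prior. It gives an efficient scheme whose welfare is within
$\epsilon+\delta$ of full disclosure, and whose signals have
\[
  \frac{16\log d\,(\log m+1)}{\epsilon^2}\ \text{ bits},
  \qquad m=\tilde O\!\left(\frac{n\log d}{\delta\epsilon^2}\right).
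\]
The seller draws $m$ fictitious bidders, learns their values for the good by
multiplicative weights, and transmits the list of updates. The proof combines a
regret bound, a stopping rule, a generalization bound from fictitious bidders to
real ones, and an estimate of the bidders' posteriors. We ask: \emph{does the
seller need to learn anything at all?}

He does not, because the scoop is enough. In Section~\ref{sec:geometric} the
seller announces a few random features of the good. The auction does at least as
well as giving the good to the bidder who likes these features best, and a single
exponential moment bounds the loss of that rule. This is the whole proof. We
replace the algorithm of~\cite{DIR} rather than reanalyze it, and obtain its
guarantee in a stronger form: the parameters $m$ and $\delta$ disappear, and the
bound holds for every valuation profile.

The other principal technique of~\cite{DIR} is submodular maximization, which
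yields an $e/(e-1)$-approximation for known, arbitrary valuations under bipartite
constraints \cite[Theorem~4.1]{DIR}. As a complement, Section~\ref{sec:bipartite}
proves this theorem with a deterministic algorithm, assuming only that linear
programs can be solved in polynomial time. We do not revisit the results
of~\cite{DIR} on subspace valuations, revenue, or hardness.

\paragraph{Related Work}
Replacing a distribution by a small sample is a classical idea, due to
Maurey~\cite{Pisier} in geometry and to Alth\"ofer~\cite{Althofer} and Lipton and
Young~\cite{LY} in games; see also Lipton, Markakis and Mehta~\cite{LMM}. Sending
sampled coordinates is likewise a standard one-way protocol for estimating an
inner product, a communication problem studied by Kremer, Nisan and
Ron~\cite{KNR}. The bound on an expected maximum that we prove in passing is the
textbook one \cite[Section~2.5]{BLM}. Our contribution is to notice that these
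ideas can replace all of the learning machinery in~\cite{DIR}, whose main theorem
has, to our knowledge, no other proof in the literature.

The closest uses of sampling in signaling are by Cheng, Cheung, Dughmi and
Teng~\cite{CCDT} and Cheng et al.~\cite{CCDEHT}. There, samples supply a small
family of candidate equilibria, winner rules, or posteriors, and a scheme is
assembled by optimizing over that family. Here the sample is itself the signal,
and nothing is optimized.

For bipartite signaling, the proof in~\cite{DIR} invokes Vondr\'ak's algorithm for
monotone submodular functions over a matroid~\cite{Vondrak}. Alternatives now
include local search~\cite{FW} and a Poisson process~\cite{GKSS}. We keep the
reduction of~\cite{DIR} to a choice of winners, and then use the older pipage
method of Ageev and Sviridenko~\cite{AS}, which Calinescu et al.~\cite{CCPV}
extended to a class of matroid problems that contains ours. We claim no new
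technique in that section, only that this case has a short direct proof.

\section{Preliminaries}
\label{sec:prelim}

We use the model of~\cite{DIR}. A good $\omega\in\Omega$ is drawn from a commonly
known distribution $p$. Bidder $i\in[n]$ has a valuation $v_i:\Omega\to\RR$, and
the profile $v=(v_1,\dots,v_n)$ is either fixed or drawn independently of
$\omega$. A \emph{signaling scheme} $x$ is a distribution over maps
$f:\Omega\to\Sig$, where $\Sig$ is a finite set of signals. The scheme has
\emph{$b$-bounded length} if $\log|\Sig|\le b$; throughout, $\log$ is to base $2$.

The auctioneer draws $f\sim x$ and announces $s=f(\omega)$. In the second-price
auction that follows, bidder $i$ bids $\Ex[v_i(\omega)\mid s]$. For a fixed
profile $v$, the welfare of $x$ and the welfare of full disclosure are therefore
\[
  \wel(x,v)=\Ex\Big[\max_i \Ex[v_i(\omega)\mid s]\Big]
  \qquad\text{and}\qquad
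  \OPTU(v)=\Ex\Big[\max_i v_i(\omega)\Big].
\]
No scheme has welfare above $\OPTU(v)$.

The next observation underlies the winner mappings of
\cite[Section~4.1.2]{DIR}. It lets us bound welfare without computing a
posterior.

\begin{observation}\label{obs:winner}
Fix $x$ and $v$. Every rule $w:\Sig\to[n]$ satisfies
$\wel(x,v)\ge\Ex[v_{w(s)}(\omega)]$, and some rule attains equality.
\end{observation}
\begin{proof}
For each $s$ we have $\max_i\Ex[v_i(\omega)\mid s]\ge\Ex[v_{w(s)}(\omega)\mid s]$,
with equality if $w(s)$ is a highest bidder. Average over $s$.
\end{proof}

The rule $w$ appears only in the analysis, so it may depend on $v$ even when the
auctioneer does not know $v$.

\section{Signaling with Inner Product Valuations}
\label{sec:geometric}

Let $\Omega=\{\omega\in\RR^d_+:\|\omega\|_1=1\}$, and let
$v_i(\omega)=\ip{v_i}{\omega}$ for a vector $v_i\in[-1,1]^d$. We assume $n,d\ge2$
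and $0<\epsilon\le2$, since otherwise a constant signal loses at most $\epsilon$.

\subsection{Sampling Signaling}

\begin{algorithm}[H]
\caption{The sampling scheme $x_T$}
\begin{algorithmic}[1]
\INPUT A good $\omega\in\Omega$.
\OUTPUT A signal $s\in[d]^T$.
\STATE Draw $j_1,\dots,j_T$ independently, each equal to $j$ with probability $\omega_j$.
\STATE Announce $s=(j_1,\dots,j_T)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $T=\lceil 4\ln n/\epsilon^2\rceil$. The scheme $x_T$ has $(T\log d)$-bounded
length, and for every distribution $p$ over goods and every profile $v$,
\[
  \wel(x_T,v)\ \ge\ \OPTU(v)-\epsilon .
\]
\end{theorem}

\begin{proof}
There are $d^T$ signals. Let $\hat\omega=\frac1T\sum_{t} e_{j_t}$ be the
empirical distribution of the announced features, and let $w=w(s)$ be the first
bidder maximizing $\ip{v_i}{\hat\omega}$. Fix $\omega$, take expectations over
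the sample, and put $\eta=\epsilon/2$. Since $e^z\le1+z+z^2$ for $|z|\le1$, for
all $i$ and $t$ we have
\[
  \Ex\big[e^{\eta v_{i,j_t}}\big]\ \le\ 1+\eta\, v_i(\omega)+\eta^2
  \ \le\ e^{\eta\, v_i(\omega)+\eta^2}.
\]
Independence gives $\Ex\big[e^{\eta T\ip{v_i}{\hat\omega-\omega}}\big]\le e^{T\eta^2}$.
Bounding a maximum by a sum and applying Jensen's inequality,
\begin{equation}\label{eq:max}
  \Ex\Big[\max_i\ip{v_i}{\hat\omega-\omega}\Big]
  \ \le\ \frac1{\eta T}\ln\sum_{i}\Ex\big[e^{\eta T\ip{v_i}{\hat\omega-\omega}}\big]
  \ \le\ \frac{\ln n}{\eta T}+\eta\ \le\ \epsilon .
\end{equation}
For every $i$, the choice of $w$ gives
$\Ex\ip{v_w}{\hat\omega}\ge\Ex\ip{v_i}{\hat\omega}=v_i(\omega)$. Hence
\begin{equation}\label{eq:point}
  \Ex[v_w(\omega)]\ =\ \Ex\ip{v_w}{\hat\omega}-\Ex\ip{v_w}{\hat\omega-\omega}
  \ \ge\ \max_i v_i(\omega)-\epsilon .
\end{equation}
Average over $\omega\sim p$ and apply Observation~\ref{obs:winner}.
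\end{proof}

The guarantee of \cite[Theorem~3.9]{DIR}, with its exact parameters, follows at
once.

\begin{corollary}\label{cor:DIR}
Let $0<\delta\le1$, $U=16\log d/\epsilon^2$, and
$m=\frac{2nU}{\delta}\big(\log U+\log\frac{2n}{\delta}\big)$. If the valuations
are drawn i.i.d.\ from a prior, or indeed from any joint distribution, then the
scheme of Theorem~\ref{thm:main} has $U(\log m+1)$-bounded length and expected
welfare at least $\Ex_v[\OPTU(v)]-\epsilon-\delta$.
\end{corollary}
\begin{proof}
Average Theorem~\ref{thm:main} over $v$. For the length, $m\ge n$ and
$\epsilon^2\le4$ give $T\le4(\log m+1)/\epsilon^2$, so
$T\log d\le\frac14U(\log m+1)$.
\end{proof}

\begin{remark}
The scheme of~\cite{DIR} is a deterministic map indexed by public random data,
and ours can be put in the same form. Draw $u$ uniformly from $(0,1]^T$, and let
$f_u$ announce the indices $j_t=\min\{j:\omega_1+\dots+\omega_j\ge u_t\}$. This
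takes $O(dT)$ arithmetic operations and implements $x_T$. Applying
Observation~\ref{obs:winner} to each $f_u$, with the same rule $w$, gives
$\Ex_u[\wel(f_u,v)]\ge\OPTU(v)-\epsilon$. Thus the guarantee also holds when $u$
is published.
\end{remark}

\subsection{Pointwise Guarantees}

A remark following the theorem in~\cite{DIR} concerns guarantees conditioned on
the realized good. Inequality~\eqref{eq:point} is such a guarantee, for the
bidder $w$. When the prior over valuations is known, the same calculation gives
one for the Bayesian bids themselves. This is not needed for
Corollary~\ref{cor:DIR}, and we make no claim about its running time.

\begin{corollary}
For every distribution $\D$ over profiles there is a deterministic map $f$, of
$(16\log d\,(\log n+1)/\epsilon^2)$-bounded length, with the following property.
For every $p$ and every good $\omega$ whose signal $s=f(\omega)$ has positive
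probability,
\[
  \Ex_{v\sim\D}\Big[\max_i\big|\Ex_{\omega'\sim p}[v_i(\omega')\mid f(\omega')=s]
  -v_i(\omega)\big|\Big]\ \le\ \epsilon .
\]
\end{corollary}
\begin{proof}
Define the seminorm $N(z)=\Ex_{v\sim\D}\max_i|\ip{v_i}{z}|$, and take
$T=\lceil16\ln(2n)/\epsilon^2\rceil\le16(\log n+1)/\epsilon^2$.
Apply~\eqref{eq:max} to the $2n$ vectors $\pm v_i$, with $\epsilon/2$ in place of
$\epsilon$, and average over $v$. It follows that each $\omega$ has a signal in
$[d]^T$ with $N(\hat\omega-\omega)\le\epsilon/2$. Let $f(\omega)$ be the
lexicographically first such signal. All goods with signal $s$ then lie in one
closed $N$-ball of radius $\epsilon/2$. By convexity so does their conditional
mean $\bar\omega$. Thus $N(\bar\omega-\omega)\le\epsilon$, and bidder $i$ bids
$\ip{v_i}{\bar\omega}$.
\end{proof}

\section{Signaling with Arbitrary Valuations}
\label{sec:bipartite}

In \emph{bipartite signaling}, $\Omega$ is finite, and the probabilities $p_j$
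and values $v_i(j)\ge0$ are given as rational numbers. We are also given a graph
$E\subseteq\Omega\times\Sig$ and an integer $k\ge1$. A map $f$ is \emph{valid} if
it uses at most $k$ signals and $(j,f(j))\in E$ for all $j$. A valid scheme is a
distribution over valid maps. As in~\cite{DIR}, a valid map is assumed to exist,
and if $k<|\Sig|$ then some signal $s_0$ is adjacent to every good.

\begin{theorem}\label{thm:bipartite}
There is a deterministic polynomial-time algorithm that finds a valid map whose
welfare is at least $1-1/e$ times that of every valid scheme.
\end{theorem}

\subsection{Reduction to Choosing Winners}

Let $A=\Sig\times[n]$. For $a=(s,i)\in A$, put $c_{aj}=p_jv_i(j)$ if
$(j,s)\in E$, and $c_{aj}=0$ otherwise. Call $W\subseteq A$ \emph{feasible} if it
has at most $k$ pairs, no two with the same signal. Define
$\val(W)=\sum_j\max_{a\in W}c_{aj}$, with $\val(\emptyset)=0$.

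\begin{lemma}\label{lem:reduce}
Every valid scheme has welfare at most $\val(W)$ for some feasible $W$. From any
feasible $W$ one can compute, in polynomial time, a valid map with welfare at
least $\val(W)$.
\end{lemma}
\begin{proof}
Given a valid scheme $x$, let $w$ attain equality in
Observation~\ref{obs:winner}. The welfare is the average over $f\sim x$ of
$\sum_jp_jv_{w(f(j))}(j)$, and this sum is at most the value of the feasible set
$\{(s,w(s)):s\in f(\Omega)\}$.

Conversely, let $W$ be feasible, and without loss of generality nonempty. If
$k\ge|\Sig|$, add a pair for each missing signal. If $k<|\Sig|$ and $s_0$ is
missing, change the signal of one pair to $s_0$. Neither step lowers $\val(W)$,
and now every good is adjacent to a signal occurring in $W$. Send $j$ to the
signal of a pair $a\in W$ that maximizes $c_{aj}$ among those whose signal is
adjacent to $j$. Apply Observation~\ref{obs:winner} with $w(s)=i$ for
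$(s,i)\in W$.
\end{proof}

\subsection{Choosing Winners by Linear Programming}

\begin{lemma}\label{lem:pipage}
A feasible $W$ with $\val(W)\ge(1-1/e)\max_{W'\text{ feasible}}\val(W')$ can be
found in deterministic polynomial time.
\end{lemma}
\begin{proof}
For each good $j$, list the distinct numbers among $0$ and the $c_{aj}$ as
$0=\tau_0<\tau_1<\cdots$. Then $\max_{a\in W}c_{aj}$ is the sum of
$\tau_\ell-\tau_{\ell-1}$ over those $\ell\ge1$ for which $W$ meets
$\{a:c_{aj}\ge\tau_\ell\}$. Hence
$\val(W)=\sum_C\lambda_C\mathbf 1[W\cap C\ne\emptyset]$ for an explicit list of at
most $|\Omega||A|$ sets $C\subseteq A$ with weights $\lambda_C>0$.

Let $P$ be the polytope of all $y\in[0,1]^A$ with $\sum_ay_a\le k$ and
$\sum_iy_{(s,i)}\le1$ for each $s$. Its integral points are the indicators of the
feasible sets. Write $y(C)=\sum_{a\in C}y_a$. The functions
\[
  L(y)=\sum_C\lambda_C\min\{1,y(C)\},\qquad
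  F(y)=\sum_C\lambda_C\Big(1-\prod_{a\in C}(1-y_a)\Big)
\]
both agree with $\val$ at integral points. Also $F\ge(1-1/e)L$ on $P$, because
\[
  1-\prod_{a\in C}(1-y_a)\ \ge\ 1-e^{-y(C)}\ \ge\ (1-1/e)\min\{1,y(C)\}.
\]
Maximizing $L$ over $P$ is a linear program. It remains to round its solution $y$
within $P$ without decreasing $F$.

While $y$ has at least two fractional coordinates, choose two of them, $a$ and
$b$, sharing a signal whenever possible. Consider the segment of points
$y+t(e_a-e_b)$ in $[0,1]^A$. It lies in $P$: the total is unchanged, and either
$a$ and $b$ share a signal or each is the only nonzero coordinate of its signal.
Along the segment, each product in $F$ is a polynomial in $t$ of degree at most
two, with nonpositive coefficient of $t^2$. So $F$ is convex there, and we may
move to an endpoint without decreasing it. This makes $y_a$ or $y_b$ integral.

After at most $|A|$ moves, at most one fractional coordinate remains. Round it
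up. We stay in $P$ because its constraints have integer bounds, and $F$ is
nondecreasing in each coordinate. Throughout, the coordinates keep the common
denominator of the initial solution, so the running time is polynomial.
\end{proof}

\noindent Lemmas~\ref{lem:reduce} and~\ref{lem:pipage} together prove
Theorem~\ref{thm:bipartite}.

\section{Conclusions and Future Work}

For inner product valuations, a seller with a short message need not know what
his bidders care about. He can show them a sample and leave the rest to the
auction.

Our argument uses the fact that the auction selects the best winner given the
signal. It says nothing about revenue, which depends on the second-highest bid.
Does some equally simple scheme give good revenue with signals of comparable
length? One may also ask how much of Theorem~\ref{thm:main} survives when the
seller is forbidden to announce certain features, or certain combinations of
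them.

\end{document}
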